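\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the rigidity of hydrophobic capillary droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Rosa, Neumayer, and Resende showed that a set of finite perimeter and finite volume in a half space which is critical for the capillary energy under a volume constraint is a finite union of balls and spherical caps, provided the contact angle lies in $[90^\circ,120^\circ)$. We give a short proof, in which two explicit test vector fields replace the blow-up analysis at the contact line. The proof applies to every angle in $[90^\circ,180^\circ)$, with no hypothesis on the set of tangential contact.
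\end{abstract}

\maketitle

\section{Introduction}

A drop of liquid resting on a flat solid takes a shape that balances surface tension against adhesion. If gravity is neglected and the drop occupies a subset $E$ of $H:=\{x_{n+1}>0\}\subset\R^{n+1}$, $n\ge1$, Gauss' model assigns to it the energy
\[
 P(E;H)-\omega\,P(E;\pa H),\qquad \omega\in(-1,1).
\]
The solid is called hydrophobic when $\omega\le0$. For a set $E\subset H$ of finite perimeter, with reduced boundary $\pa^*E$ and outer unit normal $\nu$, we write
\[
 M:=\pa^*E\cap H,\qquad \Sigma:=\pa^*E\cap\pa H,\qquad S:=\overline M
\]
for the free surface, the wetted region, and the closure of the free surface. Criticality at fixed volume is expressed by the existence of $\lambda>0$ such that
\begin{equation}\label{e:critical}
 \int_M\dv_MX\,d\cH^n-\omega\int_\Sigma\dv_{\pa H}X\,d\cH^n=\lambda\int_MX\cdot\nu\,d\cH^n
\end{equation}
for every $X\in C^1_c(\overline H;\R^{n+1})$ that is tangent to $\pa H$. For a smooth drop, \eqref{e:critical} says that $M$ has mean curvature $\lambda$ and obeys Young's law: it meets $\pa H$ at the interior angle $\arccos\omega$.

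We prove the following classification.

\begin{theorem}\label{t:main}
Let $\omega\in(-1,0]$, and let $E\subset H$ be a set of finite perimeter and finite volume that satisfies \eqref{e:critical}. Put $r:=n/\lambda$. Then, up to a Lebesgue null set, $E$ is a finite union of pairwise disjoint sets $B_r(c)\cap H$. Each of them is either a ball contained in $H$, so that $c_{n+1}\ge r$, or a cap with interior contact angle $\arccos\omega$, so that $c_{n+1}=-\omega r$.
\end{theorem}

For $\omega\in(-1/2,0]$ this is the main theorem of De Rosa, Neumayer, and Resende \cite[Theorem 1.1]{DNR}. For $\omega\in(-1,-1/2]$ they reach the same conclusion assuming that the points of $S\cap\pa H\cap\pa^*E$ with $\nu=-e_{n+1}$ form an $\cH^n$-null set \cite[Theorem 1.2]{DNR}. Theorem~\ref{t:main} contains both results and removes that assumption. We do not treat their anisotropic result \cite[Theorem 1.3]{DNR}, nor the hydrophilic range $\omega>0$.

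The smooth case goes back to Wente \cite{Wente}. Jia, Wang, Xia, and Zhang \cite{JWXZ} reproved it by adapting the method of Montiel and Ros \cite{MR}. Xia and Zhang \cite{XZ} then allowed an $\cH^{n-1}$-null singular set, for a smooth contact line. In the absence of a wall, critical sets of finite perimeter were classified by Delgadino and Maggi \cite{DM}; see \cite{DKS} for anisotropic energies.

\subsection{Discussion of the proof}
Like the proofs in \cite{JWXZ,XZ,DNR}, ours sweeps out $E$ by shifted normal segments and arrives at a Heintze--Karcher inequality in which equality must hold. The main difficulty is to show that the segments issuing from the contact line $S\cap\pa H$ carry no volume. This requires a one-sided form of Young's law.

\begin{theorem}\label{t:young}
Let $\omega\in(-1,0]$, and let $E\subset H$ be a set of finite perimeter that satisfies \eqref{e:critical}. If an open ball $B_r(z)$ is disjoint from $S$ and its boundary contains a point of $S\cap\pa H$, then either $z_{n+1}\le-\omega r$ or $z_{n+1}=r$.
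\end{theorem}

This is a version for balls of the viscosity Young's law in \cite[Theorem 1.8]{DNR}, which is proved there by producing a blow-up made of finitely many half-hyperplanes. We instead estimate one weighted average of $|\nu_{n+1}|$ near the contact point in two ways. If the theorem fails, the ball confines $M$ to a narrow wedge, and a test field vanishing on $\pa H$ shows that the average exceeds $|\omega|$. A horizontal test field shows that it is asymptotically at most $|\omega|$. The fields are built from those in the maximum principles of Solomon and White \cite{SW,White}. Boundary versions of these principles are due to Li and Zhou \cite{LZ} for the right angle, and to Zhang \cite{Zhang} for other angles under an additional structural hypothesis. We also write the wetting term as an integral over $M$, a device used in \cite{DPM}.

Two further steps differ from \cite{DNR}. There, tangential contact ($z_{n+1}=r$) is controlled by the boundary monotonicity formula of \cite{KT}, which is the source of the restriction $\omega>-1/2$. We use instead the nondegeneracy argument for the obstacle problem \cite{Caf}. In the equality case, \cite{DNR} passes through a Steiner formula and sets of positive reach. We apply the strong maximum principle to the distance function, as in Kasue's inradius rigidity theorem \cite{Kasue}. Interior singularities are handled by the weak maximum principle and the area formula, following the idea of \cite{DKS}.

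The results used without proof are classical and are recalled in Section~\ref{s:prelim}. None of them concerns regularity at the wall.

\section{Preliminaries}\label{s:prelim}

By scaling we assume $\lambda=n$. We set $\beta:=-\omega\in[0,1)$ and $e:=e_{n+1}$, and write $x=(x',x_{n+1})$. Integrals over $M$ and $\Sigma$ are taken with respect to $\cH^n$. On $M$ we put $\na^Mf:=\na f-(\na f\cdot\nu)\nu$. The trace of a symmetric matrix $A$ over the hyperplane $\xi^\perp$ is denoted by $\tr_{\xi^\perp}A$, so that $\dv_M\na f=\tr_{\nu^\perp}D^2f$. We assume $E$ is not Lebesgue null, so that $S\ne\emptyset$ when $|E|<\infty$.

\subsection{Interior regularity}
By \eqref{e:critical}, the multiplicity one varifold of $M$ has generalized mean curvature $-n\nu$ in $H$. By De Giorgi's structure theorem, it has density one at each point of $M$. The interior monotonicity formula and Allard's theorem therefore give the following standard facts; see \cite{Allard}, \cite[\S17, \S24]{Simon}, and \cite[Section 2.4]{DM}.
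\begin{itemize}
\item $\cH^n\big((S\cap H)\setminus M\big)=0$.
\item Near each point of $M$, the set $S$ coincides with $M$ and is a smooth hypersurface bounding $E$, with mean curvature $n$ with respect to $\nu$.
\end{itemize}
In particular $|S|=0$. The characteristic function of $E$ is a.e.\ constant on each connected component of $H\setminus S$. After a modification on a null set, \emph{$E$ is therefore an open set, equal to a union of components of $H\setminus S$.}

\subsection{Two integral identities}
We have $\nu=-e$ on $\Sigma$. For $\psi\in C^\infty_c(\R^{n+1})$, the Gauss--Green formula for the divergence-free field $\pa_1\psi\,e-\pa_{n+1}\psi\,e_1$ gives
\begin{equation}\label{e:wet}
 \int_\Sigma\pa_1\psi=\int_M\big(\nu_{n+1}\,\pa_1\psi-\nu_1\,\pa_{n+1}\psi\big).
\end{equation}
By mollification, \eqref{e:wet} holds for all $\psi\in C^1_c(\R^{n+1})$.

Now let $|E|<\infty$, and let $\eta\in C_c^\infty(\R^{n+1})$ equal $1$ near the origin. Use $X=\eta(x/R)\,x$ in \eqref{e:critical}, note that $\int_MX\cdot\nu=\int_E\dv X$, and let $R\to\infty$. Dominated convergence gives $\cH^n(M)+\beta\cH^n(\Sigma)=(n+1)|E|$. The Gauss--Green formula for $\eta(x/R)\,e$ similarly gives $\cH^n(\Sigma)=\int_M\nu_{n+1}$. Together these yield Minkowski's formula
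\begin{equation}\label{e:mink}
 (n+1)|E|=\int_M(1+\beta\nu_{n+1}).
\end{equation}

\subsection{Convex functions and the area formula}
We use Alexandrov's theorem in the following form \cite[Theorem 14.25]{Villani}. A convex function $u$ has, at a.e.\ point $z$, a second order Taylor expansion with Hessian $D^2u(z)\ge0$, and $\na u$ is differentiable at $z$, relative to its domain, with derivative $D^2u(z)$. The distributional Hessian of $u$ is a nonnegative measure whose absolutely continuous part is $D^2u$.

Consequently, if $v$ is locally semiconvex (locally the sum of a convex and a smooth function) and $\Delta v\ge0$ a.e., then $v$ is subharmonic. In particular, it obeys the weak and strong maximum principles.

If $D\subset\R^{n+1}$ is Borel and $F:D\to\R^{n+2}$ is differentiable relative to $D$ at each point, with Jacobian $J$, then for Borel $g\ge0$
\begin{equation}\label{e:area}
 \int_D(g\circ F)\,J\,dz=\int g(w)\,\#F^{-1}(w)\,d\cH^{n+1}(w);
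\end{equation}
see \cite[3.1.8, 3.2.5]{Federer}.

\section{Maximum principles and Young's law}\label{s:young}

A smooth function $f$ is a \emph{barrier at $x_0\in S$} if $f(x_0)=0$, if $f>0$ on $S\setminus\{x_0\}$ near $x_0$, and if
\[
 \xi:=\na f(x_0)\ne0,\qquad \tr_{\xi^\perp}D^2f(x_0)<-n|\xi|.
\]
For a barrier, and for each small $\rho>0$, there is $\e_0>0$ such that
\begin{equation}\label{e:barrier}
 t\,\big(\dv_M\na f+n|\na f|\big)<|\na^Mf|^2\qquad\text{on }M\cap B_\rho(x_0),\text{ for }0<t\le\e_0.
\end{equation}
To see this, let $Z$ be the compact set of pairs $(x,\tau)\in\overline B_\rho(x_0)\times\mathbb S^n$ with $\tr_{\tau^\perp}D^2f(x)+n|\na f(x)|\ge0$. For small $\rho$, no pair in $Z$ has $\na f(x)$ parallel to $\tau$. The projection of $\na f(x)$ onto $\tau^\perp$ is thus bounded away from zero on $Z$, which gives \eqref{e:barrier} when $(x,\nu(x))\in Z$. At all other points the left side of \eqref{e:barrier} is negative.

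Fix such a $\rho$, so small that $f>0$ on $S\cap\overline B_\rho(x_0)\setminus\{x_0\}$. Fix also $\chi\in C_c^\infty(B_\rho(x_0))$ with $\chi=1$ near $x_0$, and set
\[
 a:=(\e-f)_+,\qquad 0<\e\le\e_0.
\]
On $S\cap\overline B_\rho(x_0)$ we have $0\le a\le\e$, and the subset where $f\le\e$ shrinks to $\{x_0\}$ as $\e\to0$. Each test field below contains the factor $\chi$ and vanishes near the points of $M$ where $f>\e$. For small $\e$, the factor $\chi$ can therefore be omitted from integrals over $M$, which in this section are understood to be over $M\cap B_\rho(x_0)$.

We begin with the familiar interior maximum principle \cite{SW,White}.

\begin{lemma}\label{l:interior}
Let $f$ be smooth, let $f|_S$ have a local minimum at $x_0\in S\cap H$, and suppose $\xi:=\na f(x_0)\neq0$. Then $\tr_{\xi^\perp}D^2f(x_0)\ge-n|\xi|$. If $x_0\in M$, then $\tr_{\xi^\perp}D^2f(x_0)\ge n\,\xi\cdot\nu(x_0)$.
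\end{lemma}

\begin{proof}
If $x_0\in M$, then $\xi$ is parallel to $\nu(x_0)$, and the second claim is the inequality $\Delta_Mf(x_0)\ge0$ on the smooth hypersurface $M$.

If the first claim fails, then after replacing $f$ by $f-f(x_0)+|x-x_0|^4$ we may assume that $f$ is a barrier. Take $\rho$ with $\overline B_\rho(x_0)\subset H$ and test \eqref{e:critical} with $X=\frac12\chi a^2\na f$:
\[
 0=\int_M(\dv_MX-nX\cdot\nu)\le\int_Ma\Big[\frac a2\big(\dv_M\na f+n|\na f|\big)-|\na^Mf|^2\Big].
\]
The right side is negative by \eqref{e:barrier}, because $a>0$ on a subset of $M$ of positive measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:young}]
The sphere meets $\pa H$, so $z_{n+1}\le r$. Suppose that $\beta r<z_{n+1}<r$. After a horizontal isometry, the contact point is the origin and $z=r(-se_1+\gamma_0e)$, where $\gamma_0\in(\beta,1)$ and $s=\sqrt{1-\gamma_0^2}$. Since $S$ avoids the ball,
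\begin{equation}\label{e:outside}
 sx_1-\gamma_0x_{n+1}+\frac{|x|^2}{2r}\ge0\qquad\text{on }S.
\end{equation}

\emph{Step 1: A barrier.} Choose $\gamma\in(0,\gamma_0)$ so close to $\gamma_0$ that $\xi:=se_1-\gamma e$ satisfies $\gamma/|\xi|>\beta$. For a constant $K>0$, define
\[
 h(x):=sx_1+\frac{|x'|^2}{r},\qquad f(x):=h(x)-\gamma x_{n+1}-Kx_{n+1}^2.
\]
Then $\na f(0)=\xi$ and $\tr_{\xi^\perp}D^2f\le 2n/r-2Ks^2/|\xi|^2$. We fix $K$ so that this is less than $-n|\xi|$. By \eqref{e:outside},
\[
 f\ge\frac{|x'|^2}{2r}+(\gamma_0-\gamma)x_{n+1}-\Big(K+\frac1{2r}\Big)x_{n+1}^2\qquad\text{on }S.
\]
As $S\subset\overline H$, it follows that $f$ is a barrier at $0$.

Let $\chi$ and $a$ be as above, and put $b:=(\e-h)_+$. Then $b\le a$ on $\overline H$, with equality on $\pa H$. Since $b(0)>0$ and $0\in S$, we have $\int_Mb>0$, and we may define the averages
\[
 \av{g}:=\int_Mb\,g\Big/\int_Mb .
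\]
Below, $o(1)$ denotes a quantity tending to zero as $\e\to0$, uniformly on the part of $M\cap B_\rho(0)$ where $b>0$. Recall that this part shrinks to the origin.

\smallskip
\emph{Step 2: A lower bound for $\av{|\nu_{n+1}|}$.} The field $X=\frac12\chi(a^2-b^2)\na f$ is $C^1$ and vanishes on $\pa H$, so it does not contribute to the wetting term in \eqref{e:critical}. On $M$,
\[
 \dv_MX=-(a-b)|\na^Mf|^2+b\,\na^M(h-f)\cdot\na f+\tfrac12(a^2-b^2)\dv_M\na f .
\]
Thus \eqref{e:critical} gives
\[
 0\le\int_M(a-b)\Big[\frac{a+b}2\big(\dv_M\na f+n|\na f|\big)-|\na^Mf|^2\Big]+\int_Mb\,\na^M(h-f)\cdot\na f .
\]
The first integral is nonpositive by \eqref{e:barrier}. In the second, $\na(h-f)=\gamma e+o(1)$ and $\na f=\xi+o(1)$, so
\[
 \na^M(h-f)\cdot\na f=\gamma\,(e-\nu_{n+1}\nu)\cdot\xi+o(1)\le\gamma\big(|\xi|\,|\nu_{n+1}|-\gamma\big)+o(1).
\]
Hence
\begin{equation}\label{e:lower}
 \av{|\nu_{n+1}|}\ge\gamma/|\xi|-o(1).
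\end{equation}

\emph{Step 3: An upper bound.} Test \eqref{e:critical} with $X=\psi e_1$, where $\psi=\frac12\chi b^2$, and rewrite the wetting term by \eqref{e:wet}:
\[
 \int_M\Big[\pa_1\psi-\nu_1\,\nu\cdot\na\psi+\beta\big(\nu_{n+1}\pa_1\psi-\nu_1\pa_{n+1}\psi\big)\Big]=n\int_M\psi\,\nu_1 .
\]
On $M$ we have $\na\psi=-b\,\na h=-b\,(se_1+o(1))$ and $0\le\psi\le\e b$. Dividing by $-s\int_Mb$, we obtain $\av{1-\nu_1^2+\beta\nu_{n+1}}=o(1)$. By the Cauchy--Schwarz inequality,
\[
 \av{|\nu_{n+1}|}^2\le\av{\nu_{n+1}^2}\le\av{1-\nu_1^2}\le\beta\av{|\nu_{n+1}|}+o(1).
\]
Thus $\limsup_{\e\to0}\av{|\nu_{n+1}|}\le\beta<\gamma/|\xi|$, which contradicts \eqref{e:lower}.
\end{proof}

\section{The distance to the free surface}\label{s:distance}

From now on $E$ is as in Theorem~\ref{t:main}. Let $\delta:=\dist(\cdot,S)$. For $z\in E$, the convex set $B_{\delta(z)}(z)\cap H$ avoids $S$, and so it lies in $E$. The function $-\delta=\max_{x\in S}(-|\cdot-x|)$ is locally semiconvex in $E$, and
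\[
 u(z):=\tfrac12\big(|z|^2-\delta(z)^2\big)=\max_{x\in S}\big(x\cdot z-\tfrac12|x|^2\big)
\]
is convex on $\R^{n+1}$. Let $D\subset E$ be a Borel set of full measure on which the conclusion of Alexandrov's theorem holds for $u$.

Let $z\in D$. Every point of $S$ nearest to $z$ is a subgradient of $u$ at $z$. There is therefore only one such point, $p(z)=\na u(z)$, and $\na\delta(z)=(z-p(z))/\delta(z)$. Since $u$ is affine on the segment from $p(z)$ to $z$, the nonnegative matrix $A:=D^2u(z)$ annihilates $\na\delta(z)$. Denote by $\alpha_1,\dots,\alpha_n\ge0$ its eigenvalues on $\na\delta(z)^\perp$. The map
\[
 F:=(p,\delta):D\to S\times\R
\]
satisfies $DF^{T}DF=A^2+\na\delta\otimes\na\delta$. Its Jacobian $J$ and the pointwise Laplacian of $\delta$ are thus given by
\begin{equation}\label{e:J}
 J=\alpha_1\cdots\alpha_n,\qquad n-\delta\,\Delta\delta=\Delta u=\alpha_1+\dots+\alpha_n .
\end{equation}

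\begin{lemma}\label{l:hessian}
Let $z\in D$. If $p(z)\in H$, then $J(z)>0$. If $p(z)\in M$, then at $z$ we have $\na\delta=-\nu(p)$, $\delta<1$, and
\begin{equation}\label{e:comparison}
 (1-\delta)^nJ\ge1,\qquad -(1-\delta)\,\Delta\delta\ge n .
\end{equation}
\end{lemma}

\begin{proof}
Write $p=p(z)$ and $\delta=\delta(z)$. Fix $\sigma>0$ and set $A_\sigma:=A+\sigma\,\mathrm{Id}$. For $x\in S$ and small $y$,
\[
 x\cdot(z+y)-\tfrac12|x|^2\le u(z+y)\le p\cdot(z+y)-\tfrac12|p|^2+\tfrac12\,y\cdot A_\sigma y .
\]
Taking $y=A_\sigma^{-1}(x-p)$, we see that the restriction to $S$ of
\[
 f(x):=\tfrac12|x-z|^2-\tfrac12(x-p)\cdot A_\sigma^{-1}(x-p)
\]
has a local minimum at $p$. Moreover, $\xi:=\na f(p)=p-z$ has length $\delta$, and
\[
 \tr_{\xi^\perp}D^2f=n-\sum_{i=1}^n\frac1{\alpha_i+\sigma}.
\]
If $p\in H$, Lemma~\ref{l:interior} gives $\sum_i(\alpha_i+\sigma)^{-1}\le n(1+\delta)$ for every $\sigma>0$. Hence all the $\alpha_i$ are positive.

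If $p\in M$, then $\nu(p)=\xi/\delta$, because $B_\delta(z)\cap H\subset E$. Now Lemma~\ref{l:interior} gives $\sum_i\alpha_i^{-1}\le n(1-\delta)$. So $\delta<1$, and the harmonic mean of the $\alpha_i$ is at least $(1-\delta)^{-1}$. The same is then true of their geometric and arithmetic means, and \eqref{e:comparison} follows from \eqref{e:J}.
\end{proof}

In view of Theorem~\ref{t:young}, we work in the open set
\[
 U:=\{z\in E:\ z_{n+1}>\beta\,\delta(z)\}.
\]

\begin{proposition}\label{p:feet}
The set $G:=\{z\in U\cap D:\ p(z)\in M\}$ has full measure in $U$.
\end{proposition}

\begin{proof}
\emph{Step 1: Interior singular points.} The set $N:=(S\cap H)\setminus M$ is $\cH^n$-null, so $N\times\R$ is $\cH^{n+1}$-null. By \eqref{e:area}, $J=0$ a.e.\ on $p^{-1}(N)$. But $J>0$ there by Lemma~\ref{l:hessian}. Hence $|p^{-1}(N)|=0$.

\smallskip
\emph{Step 2: Points of the wall.} Define $v(z):=z_{n+1}-\delta(z)$ on $E$, and let $W:=\{z\in E:v(z)>0\}$. For $z\in W\cap D$ we have $p(z)\in H$. By Step 1 and \eqref{e:comparison}, the locally semiconvex function $v$ satisfies $\Delta v\ge n$ a.e.\ in $W$.

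Let $\bar z\in U\cap D$ with $p(\bar z)\in\pa H$. Theorem~\ref{t:young} forces $\bar z_{n+1}=\delta(\bar z)$, so that $v(\bar z)=0$ and $p(\bar z)=(\bar z',0)$. Thus there are points $q\in M$ arbitrarily close to $(\bar z',0)$. For these, $y:=(q',\bar z_{n+1})$ is close to $\bar z$ and satisfies $v(y)\ge q_{n+1}>0$. In other words, $\bar z\in\overline W$.

Take $\rho>0$ with $\overline B_{2\rho}(\bar z)\subset E$, and take $y\in W\cap B_\rho(\bar z)$. The function $v(z)-\frac14|z-y|^2$ is subharmonic in $W$, because $n\ge(n+1)/2$. It is positive at $y$ and nonpositive on $E\cap\pa W$. By the maximum principle in $W\cap B_\rho(y)$, it is positive at some point of $\pa B_\rho(y)$. Therefore
\[
 \sup_{B_{2\rho}(\bar z)}v\ge\frac{\rho^2}4\qquad\text{for all small }\rho>0,
\]
and the second order Taylor polynomial of $v$ at $\bar z$ is not zero. It follows that $\bar z$ is not a density point of $\{v=0\}$. By Lebesgue's density theorem, such points $\bar z$ form a null set.
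\end{proof}

\section{The Heintze--Karcher inequality and the proof of Theorem~\ref{t:main}}\label{s:proof}

We pass from $U$ to $E$ through the vertical shift of \cite{JWXZ,XZ},
\[
 Y(z):=z-\beta\,\delta(z)\,e .
\]
Since $\beta\delta$ has Lipschitz constant less than $1$, the map $Y$ is a bi-Lipschitz homeomorphism of $\R^{n+1}$, with Jacobian $1-\beta\,\pa_{n+1}\delta$. We claim that $Y(U)=E$. Indeed, $Y(z)\in H$ exactly when $z_{n+1}>\beta\delta(z)$. For such $z$, either $z=Y(z)\in S$, or both $z$ and $Y(z)$ lie in $B_{\delta(z)}(z)\cap H$, and hence in the same component of $H\setminus S$. In both cases, $z\in E$ if and only if $Y(z)\in E$.

\begin{proposition}\label{p:centers}
For every $x\in M$, the point $c(x):=x-\nu(x)$ satisfies $\delta(c(x))=1$ and $c(x)_{n+1}\ge\beta$.
\end{proposition}

\begin{proof}
For $z\in G$, Lemma~\ref{l:hessian} gives $z=p(z)-\delta(z)\,\nu(p(z))$ and $0<\delta(z)<1$. So $F$ maps $G$ injectively into $M\times(0,1)$. Using Proposition~\ref{p:feet}, \eqref{e:comparison}, and \eqref{e:area}, we get
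\begin{align*}
 |E|&=\int_G\big(1+\beta\,\nu_{n+1}(p)\big)\,dz
 \le\int_G\big(1+\beta\,\nu_{n+1}(p)\big)(1-\delta)^nJ\,dz\\
 &=\int_{F(G)}\big(1+\beta\,\nu_{n+1}(x)\big)(1-t)^n\,d\cH^n(x)\,dt
 \le\frac1{n+1}\int_M(1+\beta\,\nu_{n+1}).
\end{align*}
This is the Heintze--Karcher inequality, and by \eqref{e:mink} it is an equality. The integrand over $F(G)$ is positive on all of $M\times(0,1)$. Thus $F(G)$ has full measure in $M\times(0,1)$, and in particular is dense there. For $(x,t)\in F(G)$,
\[
 \delta(x-t\nu(x))=t\qquad\text{and}\qquad (x-t\nu(x))_{n+1}\ge\beta t .
\]
By continuity these relations hold on $M\times[0,1]$, and we take $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $E_0$ be a connected component of $E$. Then $U_0:=Y^{-1}(E_0)$ is a component of $U$. Choose $z_0\in U_0\cap G$, put $c:=c(p(z_0))$, and consider
\[
 w(z):=(1-\delta(z))^2-|z-c|^2,\qquad z\in U_0 .
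\]
Since $G$ is dense in $U$, we have $\delta\le1$ on $U$. Proposition~\ref{p:centers} gives
\[
 0\le1-\delta(z)=\delta(c)-\delta(z)\le|z-c|,
\]
and the last inequality is an equality at $z_0$. So $w\le0=w(z_0)$. The function $(1-\delta)^2=\max_{x\in S}(1-|\cdot-x|)_+^2$ is locally semiconvex in $U$, and by \eqref{e:comparison}
\[
 \Delta w=2-2(1-\delta)\Delta\delta-2(n+1)\ge0\qquad\text{a.e.\ in }U_0 .
\]
The strong maximum principle yields $w\equiv0$. Hence, for every $z\in U_0$,
\[
 |Y(z)-c|\le|z-c|+\beta\delta(z)=1-(1-\beta)\delta(z)<1 .
\]
Thus $E_0\subset B_1(c)\cap H$. The set $B_1(c)\cap H$ is connected and avoids $S$, while $E_0$ is a component of $H\setminus S$. Therefore $E_0=B_1(c)\cap H$.

We know that $c_{n+1}\ge\beta$. If $c_{n+1}<1$, then the closed set $S$, which contains $\pa B_1(c)\cap H$, also contains a point of $\pa B_1(c)\cap\pa H$. Theorem~\ref{t:young} then gives $c_{n+1}=\beta$. So $E_0$ is a unit ball in $H$, or a unit cap with contact angle $\arccos\omega$. In either case $|E_0|\ge|B_1|/2$, and since $|E|<\infty$ there are finitely many components.
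\end{proof}

\begin{remark}
The sign of $\omega$ matters in Step 3 of the proof of Theorem~\ref{t:young}, which bounds the average of $|\nu_{n+1}|$ by $|\omega|$. For $\omega>0$ the argument excludes only the range $\omega r<z_{n+1}<r$, whereas Proposition~\ref{p:feet} would need the range $-\omega r<z_{n+1}<r$. The example in \cite[Section 5.1]{DNR} shows that this stronger local statement cannot be expected.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Allard} W.~K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. (2) 95 (1972), 417--491.

\bibitem{Caf} L.~A. Caffarelli, \emph{The obstacle problem revisited}, J. Fourier Anal. Appl. 4 (1998), 383--402.

\bibitem{DM} M.~G. Delgadino and F. Maggi, \emph{Alexandrov's theorem revisited}, Anal. PDE 12 (2019), 1613--1642.

\bibitem{DPM} G. De Philippis and F. Maggi, \emph{Regularity of free boundaries in anisotropic capillarity problems and the validity of Young's law}, Arch. Ration. Mech. Anal. 216 (2015), 473--568.

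\bibitem{DKS} A. De Rosa, S. Kolasi\'nski, and M. Santilli, \emph{Uniqueness of critical points of the anisotropic isoperimetric problem for finite perimeter sets}, Arch. Ration. Mech. Anal. 238 (2020), 1157--1198.

\bibitem{DNR} A. De Rosa, R. Neumayer, and R. Resende, \emph{Rigidity of critical points of hydrophobic capillary functionals}, arXiv:2509.22532.

\bibitem{Federer} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{JWXZ} X. Jia, G. Wang, C. Xia, and X. Zhang, \emph{Heintze--Karcher inequality and capillary hypersurfaces in a wedge}, arXiv:2209.13839.

\bibitem{KT} T. Kagaya and Y. Tonegawa, \emph{A fixed contact angle condition for varifolds}, Hiroshima Math. J. 47 (2017), 139--153.

\bibitem{Kasue} A. Kasue, \emph{Ricci curvature, geodesics and some geometric properties of Riemannian manifolds with boundary}, J. Math. Soc. Japan 35 (1983), 117--131.

\bibitem{LZ} M. Li and X. Zhou, \emph{A maximum principle for free boundary minimal varieties of arbitrary codimension}, Comm. Anal. Geom. 29 (2021), 1509--1521.

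\bibitem{MR} S. Montiel and A. Ros, \emph{Compact hypersurfaces: the Alexandrov theorem for higher order mean curvatures}, in Differential geometry, Pitman Monogr. Surveys Pure Appl. Math. 52, Longman, 1991, 279--296.

\bibitem{Simon} L. Simon, \emph{Lectures on geometric measure theory}, Proc. Centre Math. Anal. Austral. Nat. Univ. 3, 1983.

\bibitem{SW} B. Solomon and B. White, \emph{A strong maximum principle for varifolds that are stationary with respect to even parametric elliptic functionals}, Indiana Univ. Math. J. 38 (1989), 683--691.

\bibitem{Villani} C. Villani, \emph{Optimal transport: old and new}, Springer, 2009.

\bibitem{Wente} H.~C. Wente, \emph{The symmetry of sessile and pendent drops}, Pacific J. Math. 88 (1980), 387--397.

\bibitem{White} B. White, \emph{The maximum principle for minimal varieties of arbitrary codimension}, Comm. Anal. Geom. 18 (2010), 421--432.

\bibitem{XZ} C. Xia and X. Zhang, \emph{Alexandrov-type theorem for singular capillary CMC hypersurfaces in the half-space}, arXiv:2304.01735.

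\bibitem{Zhang} X. Zhang, \emph{A boundary maximum principle for stationary pairs of varifolds with fixed contact angle}, arXiv:2205.07643.

\end{thebibliography}

\end{document}
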